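\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The number of letters needed to avoid tangrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonempty word is a \emph{tangram} if it can be cut into parts that reassemble into two copies of one word. The fewest cuts that achieve this is its \emph{cut number}. Let $t(k)$ be the least number of letters over which arbitrarily long words avoid all tangrams with cut number at most $k$. D\k{e}bski, Grytczuk, Pawlik, Przyby\l o, and \'Sleszy\'nska-Nowak proved that $\log_2(k+2)\le t(k)\le1024\lceil\log_2k+\log_2\log_2k\rceil$, and asked whether $t(k)-\log_2k$ is bounded.

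We show that it is not. Our main result is the formula
\[
t(k)=\bigl\lceil \log_2k+\log_2\log_2k-\log_2\log_2\log_2k+1+o(1)\bigr\rceil ,
\]
which gives the exact value of $t(k)$ for almost all $k$. The upper bound comes from counting \emph{long paths in the hypercube}, and the lower bound from \emph{Euler tours}. A shorter argument shows that $t(k)\le\lceil\log_2k+\log_2\log_2k\rceil+4$ for every $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the optimal alphabet size in a recent generalization of Thue's theorem. Recall that $F$ is a \emph{factor} of a word $W$ if $W=AFB$ for some words $A$ and $B$, and that a \emph{square} is a nonempty word $UU$. Thue \cite{Thue} proved that three letters are enough to write arbitrarily long words with no square factor.

D\k{e}bski, Grytczuk, Pawlik, Przyby\l o, and \'Sleszy\'nska-Nowak \cite{DGPPS} proposed to forbid also the words that are only a few cuts away from a square. For example, the three cuts in $\mathtt{reap|p|ea|r}$ produce parts that form two copies of $\mathtt{reap}$. A nonempty word admits such a cutting exactly when all its letters have even multiplicity, and it is then called a \emph{tangram}. The \emph{cut number} $\mu(T)$ of a tangram $T$ is the smallest $k$ such that $T$ is a concatenation of $k+1$ nonempty parts that can be divided into two groups, and ordered within the groups, so that both groups spell the same word. For other words $W$ we put $\mu(W)=\infty$. A word is \emph{$k$-tangram-free} if all its factors have cut number greater than $k$, and $t(k)$ is the least number of letters over which there are arbitrarily long such words. Throughout, $\log$ is the binary logarithm and $\ln$ is the natural one.

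The main theorem of \cite{DGPPS}, together with the lower bound given there, states that
\[
\log(k+2)\le t(k)\le1024\lceil\log k+\log\log k\rceil\qquad(k\ge3).
\]
The same paper shows that $t(1)=t(2)=3$ and that $t(k)\le k+1$ for $k\ge4$. Later, Ochem and Pierron \cite{OP} proved that $t(3)=t(4)=4$. As far as we know, no other value of $t(k)$ has been determined. Problem~1 of \cite{DGPPS} asks whether $t(k)\le\log k+C$ for some constant $C$. Our main theorem gives a negative answer and determines $t(k)$ on a set of density one. Put
\[
f(k)=\log k+\log\log k-\log\log\log k+1,\qquad \varepsilon(k)=\frac{\log\log k}{\log k}.
\]

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $k\ge3$,
\[
\lceil f(k)-C\varepsilon(k)\rceil\le t(k)\le\lceil f(k)+C\varepsilon(k)\rceil .
\]
In particular, $t(k)=\lceil f(k)\rceil$ for all but $O(x\log\log x/\log x)$ integers $k\le x$.
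\end{theorem}

For every large $k$ this leaves at most two candidates for $t(k)$. We derive the theorem from an asymptotic formula for the inverse function. For $q\ge3$, let $K(q)$ be the largest $k$ with $t(k)\le q$. Since $t$ is nondecreasing, $t(k)\le q$ holds if and only if $k\le K(q)$.

\begin{theorem}\label{thm:K}
As $q\to\infty$, we have
\[
K(q)=\left(1+O\left(\frac{\log q}{q}\right)\right)\frac{2^{q-1}\log q}{q}.
\]
\end{theorem}

The formula has a simple informal explanation. Over $q$ letters, tangrams of length at most $2^q$ are unavoidable. Requiring a word of length $2^q$ to be a prescribed rearrangement of a square determines half of its letters, while $k$ cuts offer roughly $k^k$ rearrangements. The threshold is where $k^k$ meets $q^{2^{q-1}}$.

To reach this threshold we need words whose shortest tangrams have length close to $2^q$, but which otherwise behave like random words. In \cite{DGPPS}, short tangrams are excluded by a periodic word made of Zimin words, long ones by entropy compression, and the two alphabets are multiplied. We keep the periodic word, but we insert between its letters words that describe long paths in a hypercube. The sizes of the two alphabets are then added. The inserted words are selected by the counting method of Rosenfeld \cite{Ros}, which was suggested in \cite{DGPPS} as a possible way to reduce the constant $1024$.

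We do not compute the constant $C$ in Theorem \ref{thm:main}. However, the simplest versions of our arguments give explicit bounds in the whole range.

\begin{theorem}\label{thm:explicit}
For every $k\ge3$, we have $f(k)-3<t(k)\le\lceil\log k+\log\log k\rceil+4$.
\end{theorem}

This upper bound is smaller than both upper bounds of \cite{DGPPS} for every $k\ge9$.

Section \ref{sec:gray} describes the construction and proves the upper bound in Theorem \ref{thm:explicit}. Section \ref{sec:paths} supplies a large family of paths, which is used in Section \ref{sec:guess} to bound $K(q)$ from below. In Section \ref{sec:lower} we show how to cut an arbitrary tangram economically, and we complete the proofs of all three theorems. Some open problems are collected at the end.

\section{Gray codes and Gauss factorizations; proof of the upper bound in Theorem \ref{thm:explicit}}\label{sec:gray}

We begin with a form of \cite[Lemma 1]{DGPPS}.

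\begin{lemma}\label{lem:gauss}
If $\mu(T)\le k$, then $T=G_1G_2\cdots G_{2k}$, where the factors $G_i$ may be empty and can be split into $k$ pairs of equal words.
\end{lemma}

\begin{proof}
Arrange at most $k+1$ parts of $T$ into two copies of a word $U$. Together, the two copies have at most $k-1$ inner joints. Cut both copies at all these positions of $U$. This refines the factorization of $T$ into at most $k$ pairs of equal factors. Append pairs of empty factors if necessary.
\end{proof}

Following \cite{DGPPS}, we call this a \emph{Gauss factorization}, and we call paired factors \emph{twins}. Different pairs are allowed to spell the same word.

Identify the letters of a $q$-letter alphabet with the unit vectors of $\mathbb{Z}_2^q$. A word then describes a walk from the origin in the hypercube $Q_q$, in which the letter $a$ leads from $x$ to $x+a$. A nonempty factor is a tangram exactly when the corresponding part of the walk is closed. Hence \emph{tangram-free} words, that is, words with no tangram factor, correspond to paths.

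Let $h\ge2$, and let $z_1z_2z_3\cdots$ be the periodic word that runs around a fixed Hamilton cycle (a cyclic Gray code) of $Q_h$. The word in \cite[Lemma 5]{DGPPS} is an example. A nonempty factor of this word is a tangram exactly when its length is divisible by $2^h$. We call the letters $z_i$ \emph{separators}.

Let $\PP$ be a nonempty set of tangram-free words, called \emph{blocks}, of a common length $L$ over $r$ further letters. We look for $k$-tangram-free words of the form
\begin{equation}\label{eq:word}
P_1z_1P_2z_2\cdots z_{j-1}P_j,\qquad P_1,\ldots,P_j\in\PP .
\end{equation}
A tangram factor of such a word cannot lie inside a block, and its separators form a tangram. So the number of its separators is a positive multiple of $2^h$.

Let $b$ be such a multiple, and let $i\ge0$. We call a tuple $(P_0,\ldots,P_b)\in\PP^{b+1}$ \emph{bad} (at position $i$) if the word $P_0z_{i+1}P_1\cdots z_{i+b}P_b$ has a factor $T$ that contains all $b$ separators and satisfies $\mu(T)\le k$. Let $B_b$ be the maximum over $i$ of the number of bad tuples. The next lemma is Rosenfeld's counting argument \cite{Ros} in our setting.

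\begin{lemma}\label{lem:count}
Suppose that $\sum_bB_b\lambda^{-b}\le|\PP|-\lambda$ for some $\lambda>0$, where $b$ runs over the positive multiples of $2^h$. Then $t(k)\le r+h$.
\end{lemma}

\begin{proof}
Let $g_j$ be the number of $k$-tangram-free words \eqref{eq:word} with $j$ blocks, and put $g_0=1$. We prove by induction that $g_{j+1}\ge\lambda g_j$, so that all $g_j$ are positive. For $j=0$ we have $g_1=|\PP|\ge\lambda$.

Let $j\ge1$, and extend a word counted by $g_j$ by $z_jP_{j+1}$. If the result has a factor $T$ with $\mu(T)\le k$, then $T$ contains $z_j$. If $T$ has $b$ separators, then the last $b+1$ blocks form a bad tuple, and the first $j-b$ blocks form a word counted by $g_{j-b}$. The induction hypothesis gives $g_{j-b}\le\lambda^{-b}g_j$, so
\[
g_{j+1}\ge|\PP|g_j-\sum_{b\le j}B_bg_{j-b}\ge\Bigl(|\PP|-\sum_bB_b\lambda^{-b}\Bigr)g_j\ge\lambda g_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:explicit}]
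For $3\le k\le7$ the assertion follows from the inequality $t(k)\le\max\{5,k+1\}$ of \cite[Theorem 2]{DGPPS}. Let $k\ge8$, $r=3$, and $h=\lceil\log k+\log\log k\rceil+1$. Let $\PP$ consist of the $18$ words obtained from
\[
\mathtt{0102010},\qquad\mathtt{0102101},\qquad\mathtt{0121012}
\]
by permuting the letters. Each of them describes a Hamilton path of $Q_3$.

Consider a bad tuple $(P_0,\ldots,P_b)$ and a Gauss factorization $T=G_1\cdots G_{2k}$ of the corresponding factor. It has $2k+1$ boundary points, counted with repetitions and including the ends of $T$. Call a block \emph{whole} if it lies inside one factor $G_i$, and \emph{broken} otherwise. Each broken block has a boundary point in its interior or at one of its ends, and we assign one such point to it. Blocks are kept apart by separators, so no point is assigned twice. Thus, from left to right, the tuple consists of $\eta_0$ broken blocks, the whole blocks of $G_1$, then $\eta_1$ broken blocks, the whole blocks of $G_2$, and so on, where $\eta_0,\ldots,\eta_{2k}\in\{0,1\}$.

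Seven consecutive letters without a separator always form a block. Therefore twins contain identical sequences of whole blocks. There are $(2k-1)!!\le2^kk!$ ways to pair the indices $1,\ldots,2k$. The numbers of whole blocks in the twins, taken once for each pair, have sum at most $b/2$, because $b$ is even. They can be chosen in at most $\binom{b/2+k}{k}\le(b/2+k)^k/k!$ ways. Given these data and the numbers $\eta_i$, with sum $\eta$, the tuple is determined by $\eta+(b+1-\eta)/2$ of its blocks. Summing over the $\eta_i$, we get
\[
B_b\le(b+2k)^k\bigl(1+\sqrt{18}\bigr)^{2k+1}18^{(b+1)/2}\le23\bigl(28(b+2k)\bigr)^k18^{b/2}.
\]

Take $\lambda=17$. Since $\sqrt{18}/17<1/4$, we have $B_b\lambda^{-b}\le u(b)$, where $u(x)=23(28(x+2k))^k4^{-x}$. For $x\ge0$ the derivative of $\ln u(x)$ is at most $\frac12-\ln4<-\ln2$. As $b\ge2^h\ge2k\log k$ and $k\ge8$, it follows that
\[
\sum_bB_b\lambda^{-b}\le2u(2k\log k)=46\left(\frac{56(1+\log k)}{k^3}\right)^k\le46\cdot2^{-8}<1 .
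\]
Lemma \ref{lem:count} now gives $t(k)\le h+3$.
\end{proof}

\section{Permanents and long paths in the hypercube}\label{sec:paths}

For Theorem \ref{thm:K} we need very many blocks, all of nearly maximal length.

\begin{lemma}\label{lem:paths}
For every large $r$ there is a set $\PP$ of tangram-free words over $r$ letters, of a common length $L<2^r$, such that
\[
L\ge2^r-O\left(\frac{2^r\log r}{r}\right)\qquad\text{and}\qquad\ln|\PP|\ge2^r\ln\frac re-O\left(\frac{2^r\log^2r}{r}\right).
\]
\end{lemma}

The closest earlier result that we know is due to Feder and Subi \cite{FS}, who showed that $Q_r$ has at least $(cr/\log\log r)^{2^r}$ Hamilton cycles, for a constant $c>0$ and large $r$. Our error term requires the exact base $r/e$, but we can afford to miss some vertices. We follow a known plan for counting long cycles (see, for example, \cite{Kri}): count cycle covers by permanents, show that short cycles are rare, and then merge. We use three published results.

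\begin{itemize}
\item (Egorychev \cite{Ego}, Falikman \cite{Fal}.) A doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N$, and hence at least $e^{-N}$.
\item (Bregman \cite{Bre}.) A square $0$--$1$ matrix with positive row sums $d_1,d_2,\ldots$ has permanent at most $\prod_i(d_i!)^{1/d_i}$.
\item (Fink \cite{Fink}.) For $d\ge2$, every perfect matching of the complete graph on the vertices of $Q_d$ can be completed to a Hamilton cycle by adding a perfect matching of $Q_d$.
\end{itemize}

Let $N=2^d$, and let $\Pi_d$ be the set of permutations of the vertices of $Q_d$ that send every vertex to a neighbor. A cycle of such a permutation is \emph{short} if its length is at most $d/50$.

\begin{lemma}\label{lem:short}
For a uniformly random $\pi\in\Pi_d$, the expected number of vertices on short cycles is $O(N\log d/d)$.
\end{lemma}

\begin{proof}
The size of $\Pi_d$ is the permanent of the adjacency matrix of $Q_d$, so $|\Pi_d|\ge(d/e)^N$. Fix disjoint directed cycles covering $y$ vertices, where cycles of length two are allowed. The sequence $(j!)^{1/j}$ is increasing and $d!\le ed(d/e)^d$. So, by Bregman's theorem, the number of permutations in $\Pi_d$ containing these cycles is at most
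\[
(d!)^{(N-y)/d}\le(d/e)^{N-y}(ed)^{N/d}.
\]
Thus $\pi$ contains them with probability at most $(e/d)^y(ed)^{N/d}$. Let $X$ be the number of vertices on short cycles of $\pi$. Summing over all possible sets of short cycles, we obtain
\[
\E\,2^X\le(ed)^{N/d}\prod_\Gamma\left(1+(2e/d)^{|\Gamma|}\right)\le(ed)^{N/d}\exp\Bigl(\sum_\Gamma(2e/d)^{|\Gamma|}\Bigr),
\]
where $\Gamma$ runs over the short directed cycles of $Q_d$. A cycle of length $2i$ is determined by a vertex and a tangram of length $2i$, and there are at most $(2i-1)!!\,d^i\le(id)^i$ such tangrams. Since $4e^2<30$,
\[
\sum_\Gamma(2e/d)^{|\Gamma|}\le N\sum_{1\le i\le d/100}\left(\frac{30i}{d}\right)^i\le\frac{30N}{d}\sum_{i\ge1}i\,(0.3)^{i-1}=O(N/d).
\]
Jensen's inequality gives $\E X\le\log\E\,2^X=O(N\log d/d)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
Put $d=r-\lceil\log r\rceil$, $N=2^d$, and $M=2^{r-d}\ge r$. Using a Hamilton path of $Q_{r-d}$, split $Q_r$ into $M$ copies of $Q_d$, called \emph{layers} $1,\ldots,M$, so that corresponding vertices of consecutive layers are adjacent. Let $\sigma=2\lceil25N\ln d/d\rceil$, which is less than $N$ for large $r$. Take a set $S_3$ of $\sigma$ vertices of $Q_d$ and permutations $\pi_3,\ldots,\pi_{M-1}\in\Pi_d$, and define $S_{j+1}=\pi_j^{-1}(S_j)$. We first turn these data into a cycle of $Q_r$.

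In layer $j$, where $3\le j\le M-1$, start at each vertex of $S_j$ and follow $\pi_j$, stopping just before the next visit to $S_j$. This gives $\sigma$ disjoint paths, possibly single vertices, whose last vertices form the set $S_{j+1}$. They cover exactly the cycles of $\pi_j$ that meet $S_j$. The other vertices of layer $j$ are called \emph{lost}. Adding edges between consecutive layers, we obtain $\sigma$ disjoint paths, called \emph{strands}, from the copy of $S_3$ in layer $2$ to the copy of $S_M$ in layer $M$.

Any even number of vertices of a layer can be joined in pairs by disjoint paths within that layer: list them along a Hamilton path, and join the first to the second, the third to the fourth, and so on. Do this for $S_M$ in layer $M$. Do it also for the complement of $S_3$ in layer $1$, and extend these last paths by one edge at each end to layer $2$. Now all vertices of layer $2$ are joined in pairs by disjoint paths whose inner vertices avoid layer $2$. By Fink's theorem, edges of layer $2$ complete these paths to a single cycle of $Q_r$. This cycle contains all the strands.

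Next, choose $S_3,\pi_3,\ldots,\pi_{M-1}$ uniformly and independently. Then $S_j$ is a uniformly random set of size $\sigma$, independent of $\pi_j$. It misses a given cycle that is not short with probability at most $(1-\sigma/N)^{d/50}\le1/d$. By Lemma \ref{lem:short}, the expected total number of lost vertices is $O(2^r\log r/r)$. By Markov's inequality, we can fix $S_3$ and a number $y=O(2^r\log r/r)$ so that at least half of all sequences $(\pi_3,\ldots,\pi_{M-1})$ lose at most $y$ vertices. Each of these sequences gives a cycle of length at least $(M-3)N-y=2^r-O(2^r\log r/r)$.

As $S_3$ is fixed, the cycle determines the strands, together with their directions. So it determines $\pi_j(v)$, unless the vertex $v$ of layer $j$ is lost or belongs to $S_{j+1}$. Hence each cycle arises from at most $d^{y+M\sigma}$ of our sequences, and the number of distinct cycles is at least
\[
\frac12\left(\frac de\right)^{(M-3)N}d^{-y-M\sigma}\ge\exp\left(2^r\ln\frac re-O\left(\frac{2^r\log^2r}{r}\right)\right).
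\]
Delete one edge from each cycle and read the resulting path as a tangram-free word. The word and the starting vertex determine the cycle. Keeping only the words of the most frequent length, we lose a factor of at most $2^r\cdot2^r$ in total, which is absorbed by the error term.
\end{proof}

\section{Guessing twins; proof of the lower bound in Theorem \ref{thm:K}}\label{sec:guess}

In this section $q$ is large, $h=\lceil\log q\rceil$, $r=q-h$, and $\PP$ is the set given by Lemma \ref{lem:paths}. Notice that $q\le2^h<2q$ and $2^r\le2^q/q$. We assume throughout that
\begin{equation}\label{eq:k}
k\le\frac{2^{q-1}\log q}{q},
\end{equation}
and all implied constants are absolute. Tangrams that go around the Gray code at least twice are handled by a direct count.

\begin{lemma}\label{lem:long}
If $q$ is large enough, then $B_b\le8^{-b}|\PP|^{b+1}$ whenever $b\ge2^{h+1}$.
\end{lemma}

\begin{proof}
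Put $n=(b+1)2^r\ge2^{q+1}$. The word $W$ formed by a bad tuple and its separators has length less than $n$. Its factor $T$ misses at most $2^{r+1}$ letters of $W$, and has at most $k+1$ parts that can be arranged into a square $UU$. The word $W$ is determined by the two ends of $T$, the letters outside $T$, the word $U$, and the list of positions in $UU$ at which the consecutive parts of $T$ begin. We pad this list to length $k+1$ by repeating its last entry. Hence $B_b\le n^{k+3}q^{n/2+2^r}$.

We have $(\log n)/n\le(q+1)/2^{q+1}$, so \eqref{eq:k} gives $(k+3)\log n\le(\frac14+o(1))n\log q$. Since $2^r\le n/q$, we get $\log B_b\le(\frac34+o(1))n\log q$. On the other hand, Lemma \ref{lem:paths} gives $\log(8^{-b}|\PP|^{b+1})\ge(1-o(1))n\log q$. Both estimates are uniform in $b$, and the lemma follows.
\end{proof}

The critical case is $b=2^h$. Here the above count is too wasteful for our error term, since it allows $q$ choices per letter, while $\PP$ offers only about $r/e$. We recover the factor $e$ by revealing the paths in a random order, as in Radhakrishnan's proof \cite{Rad} of Bregman's theorem. At the same time, we predict the later twins from a dictionary of the earlier ones, in the spirit of Lempel--Ziv compression.

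\begin{lemma}\label{lem:critical}
There is a constant $C_0>0$ such that, if $q$ is large enough and
\[
k\le\left(1-\frac{C_0\log q}{q}\right)\frac{2^{q-1}\log q}{q},
\]
then $B_b\le8^{-b}|\PP|^{b+1}$ for $b=2^h$.
\end{lemma}

\begin{proof}
Put $\Delta=2^q(\log q)^2/q$, and fix the position at which bad tuples are counted. Let $H$ be the disjoint union of $b+1$ copies of $Q_r$, so $H$ has $n=2^q+2^r$ vertices. Given $\omega=(P_0,\ldots,P_b)\in\PP^{b+1}$, draw each $P_j$ in its own copy as a directed path from the origin. This gives $A=(b+1)L$ arcs with distinct heads and distinct tails, and the set of these arcs determines $\omega$. By Lemma \ref{lem:paths},
\begin{equation}\label{eq:A}
0\le n-A=O(2^q\log q/q).
\end{equation}

\emph{Pieces and frames.} For each bad tuple $\omega$, fix a corresponding factor $T$ and a Gauss factorization of $T$. Split the twins at their separators, discard the separators and all empty words, and then cut further, in the same way in both twins, into words of length at most $q^2$. We can do this so that the number $s$ of resulting pairs satisfies
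\begin{equation}\label{eq:s}
s\le k+b+n/q^2=k+O(2^q/q^2).
\end{equation}
We call these $2s$ factors \emph{paired pieces}, and we denote the words spelled by the pairs by $X_1,\ldots,X_s$. Each of the at most $2^{r+1}$ letters outside $T$ is called a \emph{single piece}. Every piece corresponds to a directed path in $H$, and these paths partition the arcs of $\omega$. By \eqref{eq:A},
\begin{equation}\label{eq:X}
\sum_{j=1}^s|X_j|\ge\frac{A-2^{r+1}}2\ge2^{q-1}-O(2^q\log q/q).
\end{equation}

By \eqref{eq:k} and \eqref{eq:s}, there are at most $R=2^{q+1}\log q/q$ pieces. A \emph{frame} is a set of at most $R$ vertices of $H$, thought of as the starting points of pieces. Each of them carries a length from $\{1,\ldots,q^2\}$, a label \emph{paired} or \emph{single}, and a label \emph{early} or \emph{late}. A frame does not record which pieces are twins. The number of frames is at most $(4q^2en/R)^R=e^{O(\Delta)}$.

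\emph{The guessing procedure.} Given a frame, we draw a random set of arcs as follows. Independently, give each early piece a uniformly random time in $(0,\frac12)$, and each late piece a uniformly random time in $(\frac12,1)$. Draw the pieces in the order of their times, each one letter by letter, from its starting point up to its prescribed length. Suppose that the current piece has spelled a word $u$ and reached a vertex $x$. The next letter is chosen by the following rules.

\begin{enumerate}
\item If the piece is late and paired, put $\nu(a)=c(ua)/c(u)$ for every letter $a$, where $c(v)$ is the number of early paired pieces whose words have prefix $v$. (Give up if $c(u)=0$.) For all other pieces put $\nu(a)=1/r$.
\item Give the letter $a$ the weight $w(a)=(1+r\nu(a))/2$. Call $a$ \emph{heavy} if $r\nu(a)>144$, and \emph{light} otherwise. Call $a$ \emph{free} if $x+a$ is not the head of an arc of a previously completed piece. Let $\Lambda$ be the total weight of the light letters, and $\Lambda'$ the total weight of the light free letters.
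\item Choose each heavy letter $a$ with probability $w(a)/r$, and each light free letter $a$ with probability $(w(a)/r)(\Lambda/\Lambda')$. With the remaining probability, give up.
\end{enumerate}

We have $\sum_a\nu(a)\le1$, so $\sum_aw(a)\le r$, and the probabilities in rule (3) sum to at most $1$. At most $r/144$ letters are heavy and all weights are at least $\frac12$, so $\Lambda\ge r/3$. Moreover,
\begin{equation}\label{eq:w}
\sqrt{r\nu(a)}\le w(a)\le73\quad\text{for light }a,\qquad w(a)\ge6\sqrt{r\nu(a)}\quad\text{for heavy }a.
\end{equation}

Let $p(\omega)$ be the sum, over all frames, of the probability that the procedure draws exactly the arcs of $\omega$. Each frame contributes at most $1$ to the sum of all $p(\omega)$, so
\begin{equation}\label{eq:kraft}
\sum_\omega p(\omega)\le e^{O(\Delta)}.
\end{equation}
We will show that $p(\omega)$ is large for every bad $\omega$.

\emph{The correct run.} Fix a bad tuple $\omega$. By a \emph{group} we mean a pair of twin pieces or a single piece of $\omega$. Turn the pieces of $\omega$ into a random frame by tossing an independent fair coin for each group. For a pair, the coin decides which twin is early and which is late. For a single piece, it decides whether the piece is early or late. Then choose the times as in the procedure. The time of every piece is now uniform in $(0,1)$, and times in different groups are independent. All expectations below refer to the coins and the times.

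For an arc $\alpha$ of $\omega$, let $p_\alpha$ be the probability that rule (3) chooses the letter of $\alpha$, given the frame and the times, and given that all previous letters were chosen as in $\omega$. In such a run the correct letter is always free, since the heads are distinct. Also, the early paired pieces spell $X_1,\ldots,X_s$, so the function $c$ does not depend on the coins or the times, and it is positive on all prefixes of these words. Thus $p_\alpha>0$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
-\ln p(\omega)\le-\ln\E\prod_\alpha p_\alpha\le\sum_\alpha\E[-\ln p_\alpha].
\end{equation}

Suppose that $\alpha$ has tail $x$ and letter $a$, and that it is preceded in its piece by the word $u$. Put $\rho_\alpha=r\,c(ua)/c(u)$ if the piece is paired, and $\rho_\alpha=1$ if it is single. Let $E_\alpha$ be the set of letters $a'$ such that $x+a'$ is either not a head of any arc of $\omega$, or the head of an arc in the group of $\alpha$. Put
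\[
\gamma_\alpha=219|E_\alpha|/r,\qquad\psi(\gamma)=(1+\gamma)\ln(1+\gamma)-\gamma\ln\gamma .
\]

\begin{claim}\label{cl:arc}
For every arc $\alpha$, we have $\E[-\ln p_\alpha]\le\ln(r/e)-\frac14\ln\rho_\alpha+\psi(\gamma_\alpha)$.
\end{claim}

Condition on the time $\tau$ of the piece containing $\alpha$. This determines all the weights used at $\alpha$. In particular, $r\nu(a)$ equals $1$ for $\tau<\frac12$ and $\rho_\alpha$ for $\tau>\frac12$. If $a'\notin E_\alpha$, then $x+a'$ is the head of exactly one arc, which belongs to another group. So $a'$ is free with conditional probability $1-\tau$. Light letters have weight at most $73$ and $\Lambda\ge r/3$, whence $\E[\Lambda'/\Lambda\mid\tau]\le1-\tau+\gamma_\alpha$. If $a$ is light, then \eqref{eq:w} and the concavity of the logarithm give
\begin{equation}\label{eq:cond}
\E[-\ln p_\alpha\mid\tau]\le\ln r-\tfrac12\ln(r\nu(a))+\ln(1-\tau+\gamma_\alpha).
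\end{equation}
The letter $a$ is light for all $\tau<\frac12$. If it is heavy for some $\tau>\frac12$, then it is heavy for all such $\tau$, and \eqref{eq:w} gives $-\ln p_\alpha\le\ln r-\frac12\ln(r\nu(a))-\ln6$. The mean of $\ln(1-\tau)$ over $(\frac12,1)$ is $-\ln(2e)$, which exceeds $-\ln6$. So in this case \eqref{eq:cond} still holds on average over $(\frac12,1)$. Integrating over $\tau\in(0,1)$, and using $\int_0^1\ln(1-\tau+\gamma)\,d\tau=\psi(\gamma)-1$, we obtain Claim \ref{cl:arc}.

\begin{claim}\label{cl:error}
We have $\sum_\alpha\psi(\gamma_\alpha)=O(\Delta)$.
\end{claim}

We count the pairs $(\alpha,a')$ with $a'\in E_\alpha$. Since the tails are distinct, such a pair is determined by the ordered pair of adjacent vertices $(x,x+a')$. The vertices that are not heads account for at most $r(n-A)=O(2^q\log q)$ pairs, by \eqref{eq:A}. For the remaining pairs we use the edge-isoperimetric inequality \cite{Hart}: any $v$ vertices of a hypercube span at most $\frac12v\log v$ edges. It applies to $H$, which is a subgraph of a hypercube. A group with $m$ arcs has at most $2m\le4q^2$ vertices, so it accounts for at most $2m\log(4q^2)$ pairs. Altogether, $\sum_\alpha|E_\alpha|=O(2^q\log q)$, and the mean of the numbers $\gamma_\alpha$ is $O(\log q/q)$. The function $\psi$ is increasing and concave, and $\psi(\gamma)=O(\gamma\ln(1/\gamma))$ as $\gamma\to0$. Hence the mean of $\psi(\gamma_\alpha)$ is $O((\log q)^2/q)$, which proves Claim \ref{cl:error}.

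\begin{claim}\label{cl:gain}
We have $\sum_\alpha\ln\rho_\alpha\ge C_0\Delta\ln2-O(\Delta)$.
\end{claim}

Along a paired piece spelling $X_j$, the product of the numbers $\rho_\alpha$ telescopes to $r^{|X_j|}c(X_j)/s\ge r^{|X_j|}/s$. We have $\ln r=\ln q-O(\log q/q)$ and $\ln s\le q\ln2$. So \eqref{eq:s} and \eqref{eq:X} give
\[
\sum_\alpha\ln\rho_\alpha\ge2\sum_{j=1}^s|X_j|\ln r-2s\ln s\ge2^q\ln q-2kq\ln2-O(\Delta).
\]
By the assumption on $k$, we have $2kq\ln2\le2^q\ln q-C_0\Delta\ln2$, and Claim \ref{cl:gain} follows.

Substituting the three claims into \eqref{eq:jensen}, we see that every bad tuple satisfies
\[
-\ln p(\omega)\le n\ln(r/e)-\tfrac14C_0\Delta\ln2+O(\Delta).
\]
By Lemma \ref{lem:paths}, we have $n\ln(r/e)\le(b+1)\ln|\PP|+O(\Delta)$. Together with \eqref{eq:kraft}, this yields
\[
\ln B_b\le(b+1)\ln|\PP|-\tfrac14C_0\Delta\ln2+O(\Delta).
\]
The implied constant does not depend on $C_0$. So for a sufficiently large $C_0$ we get $B_b\le e^{-\Delta}|\PP|^{b+1}$. Since $b<2q$, we have $e^{-\Delta}\le8^{-b}$ for large $q$, and the lemma is proved.
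\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:K}]
Let $k$ be the largest integer allowed in Lemma \ref{lem:critical}, and let $\lambda=|\PP|/2$. By Lemmas \ref{lem:long} and \ref{lem:critical},
\[
\sum_bB_b\lambda^{-b}\le|\PP|\sum_{b\ge1}4^{-b}=\frac{|\PP|}3\le|\PP|-\lambda .
\]
Lemma \ref{lem:count} gives $t(k)\le r+h=q$, that is, $K(q)\ge k$.
\end{proof}

\section{Lower bounds on $t(k)$; completion of the proofs}\label{sec:lower}

A walk with $2^q$ steps in $Q_q$ repeats a vertex. So every word of length $2^q$ over $q$ letters has a tangram factor, as observed in \cite[Proposition 1]{DGPPS}. Consequently,
\begin{equation}\label{eq:pigeon}
K(q)<\max\{\mu(T):T\text{ is a tangram over $q$ letters with }|T|\le2^q\}.
\end{equation}
The lower bound of \cite{DGPPS} is obtained by cutting $T$ into single letters. One can do better, because short factors of a long word must repeat. The same observation underlies the bound of Lempel and Ziv \cite{LZ} on the number of phrases in a parsing.

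\begin{lemma}\label{lem:simple}
Let $T$ be a tangram of length $n$ over $q$ letters. Then $\mu(T)<n/m+(m-1)(q^m+1)$ for every integer $m\ge1$.
\end{lemma}

\begin{proof}
Cut $T$ into factors of length $m$ and at most $m-1$ single letters. Pair up equal factors of length $m$ as long as possible, and cut the at most $q^m$ unpaired ones into letters. Since $T$ is a tangram, the single letters can be paired up as well. Taking one part from each pair gives one of two identical words. The number of parts is at most $n/m+(m-1)(q^m+1)$.
\end{proof}

This is already enough to answer Problem 1 of \cite{DGPPS}.

\begin{corollary}\label{cor:lower}
For every $k\ge3$, we have $t(k)>f(k)-3$.
\end{corollary}

\begin{proof}
We first show that $K(q)<2^{q+2}\log q/q$ for all $q\ge3$. By \eqref{eq:pigeon} we have $K(q)<2^q$, which settles the case $q\le16$. For $q>16$, apply Lemma \ref{lem:simple} with $n\le2^q$ and $m=\lceil q/(2\log q)\rceil$. Then $n/m\le2^{q+1}\log q/q$. Also $m-1\le q/8$ and $q^m\le q2^{q/2}$, so
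\[
(m-1)(q^m+1)\le\tfrac14q^22^{q/2}\le2^{q+3}/q\le2^{q+1}\log q/q,
\]
where we used $q^3\le32\cdot2^{q/2}$. The desired bound follows from \eqref{eq:pigeon}.

Now let $k\ge7$ and $q=t(k)$. Then $k\le K(q)$, so $q>\log k>e$. The function $x/\log x$ is increasing for $x\ge e$, and hence
\[
q>\log k+\log\frac{q}{\log q}-2\ge\log k+\log\frac{\log k}{\log\log k}-2=f(k)-3 .
\]
For $3\le k\le6$ we have $f(k)-3<2<t(k)$.
\end{proof}

The proof of Theorem \ref{thm:explicit} is now complete. For Theorem \ref{thm:K} we must halve the main term in Lemma \ref{lem:simple}. We use parts of length $2m$, and stagger them in the two copies like two rows of bricks.

\begin{lemma}\label{lem:domino}
Let $T$ be a tangram of length $n$ over $q$ letters. For every integer $m\ge1$ and every odd $\ell\ge3$, we have
\[
\mu(T)\le\frac n{2m}+\frac{2n}\ell+m\left(\sqrt{q^mn\ell}+2q^m+\ell\right).
\]
\end{lemma}

\begin{proof}
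Cut $T$ into $J=\lfloor n/(m\ell)\rfloor$ segments of length $m\ell$ and a remainder shorter than $m\ell$. Write a segment as $Y_1\cdots Y_\ell$ with $|Y_i|=m$. We will cut it in one of two ways:
\[
Y_1Y_2\,|\,Y_3Y_4\,|\cdots|\,Y_{\ell-2}Y_{\ell-1}\,|\,Y_\ell\qquad\text{or}\qquad Y_1\,|\,Y_2Y_3\,|\cdots|\,Y_{\ell-1}Y_\ell .
\]
The parts of length $2m$ are called \emph{dominoes}. We regard a domino $YY'$ as an arc from $Y$ to $Y'$ in a directed multigraph $D$ whose vertices are the $q^m$ words of length $m$.

We choose the cuttings so that $D$ is nearly balanced. Let $\mathbf{1}_Y\in\mathbb{R}^{q^m}$ be the unit vector of a vertex $Y$, and associate with the above segment the vector $v=\sum_{i=1}^\ell(-1)^{i-1}\mathbf{1}_{Y_i}$. The segment contributes $v-\mathbf{1}_{Y_\ell}$ to the vector of outdegrees minus indegrees under the first cutting, and $-v+\mathbf{1}_{Y_1}$ under the second. Let $v_1,\ldots,v_J$ be the vectors of all segments. For independent random signs,
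\[
\E\,\Bigl\|\sum_j\pm v_j\Bigr\|_2^2=\sum_j\|v_j\|_2^2\le J\ell^2\le n\ell .
\]
Fix signs that attain at most this value, and take the corresponding cuttings. By the Cauchy--Schwarz inequality,
\[
I:=\sum_Y\bigl|\deg^+(Y)-\deg^-(Y)\bigr|\le\sqrt{q^mn\ell}+J .
\]
Add $I/2$ auxiliary arcs to balance all degrees, take an Euler tour of each component, and delete the auxiliary arcs again. This partitions the arcs of $D$ into at most $I/2+q^m$ directed trails.

Consider a trail with dominoes $V_0V_1,V_1V_2,\ldots,V_{j-1}V_j$. Cut $V_0$ off the first domino and $V_j$ off the last one. What remains of the odd-numbered dominoes spells $V_1\cdots V_{j-1}$, and so does what remains of the even-numbered ones. (For $j=1$ both words are empty.) Doing this for all trails, we obtain two identical words made of at most $n/(2m)$ parts in total.

We have not used two factors of length $m$ per trail, one such factor per segment, and the remainder. These have at most $m(I+2q^m+J+\ell)$ letters. Since $T$ is a tangram, every letter occurs among them an even number of times. Cut them into single letters, and append these to the two words in the same order. As $mJ\le n/\ell$, the total number of parts is within the asserted bound.
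\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:K}]
Let $q$ be large. Apply Lemma \ref{lem:domino} with $n\le2^q$, $m=\lfloor q/\log q\rfloor-8$, and $\ell=2q^2+1$. Then $m\le q$ and $q^m\le2^q/q^8$, so \eqref{eq:pigeon} gives
\[
K(q)\le\frac{2^{q-1}}m+O\left(\frac{2^q}{q^2}\right)=\left(1+O\left(\frac{\log q}q\right)\right)\frac{2^{q-1}\log q}q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k$ be large, and let $q$ be an integer with $|q-f(k)|\le2$. Then $q=(1+O(\varepsilon(k)))\log k$. Hence $\log q=\log\log k+O(\varepsilon(k))$ and $\log\log q=\log\log\log k+O(\varepsilon(k))$. By Theorem \ref{thm:K},
\[
\log K(q)=q-1-\log q+\log\log q+O(\log q/q).
\]
So there is an absolute constant $C$ such that
\[
\bigl|\log K(q)-\log k-(q-f(k))\bigr|\le C\varepsilon(k).
\]
We may assume that $C\varepsilon(k)\le1$. For $q=\lceil f(k)+C\varepsilon(k)\rceil$ we get $K(q)\ge k$, so $t(k)\le q$. For $q=\lceil f(k)-C\varepsilon(k)\rceil-1$ we get $K(q)<k$, so $t(k)>q$. This proves both inequalities for large $k$. Since $\varepsilon(k)>0$ for $k\ge3$, increasing $C$ covers the remaining values.

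Finally, $t(k)=\lceil f(k)\rceil$ unless $f(k)$ is within $C\varepsilon(k)$ of an integer. For large $y$, the derivative of $f$ on $[y,2y]$ is $\Theta(1/y)$. So this interval contains $O(y\,\varepsilon(y))$ exceptional integers $k$. Summing over dyadic intervals, we find $O(x\,\varepsilon(x))$ exceptions up to $x$.
\end{proof}

\section{Closing remarks}

Theorem \ref{thm:main} leaves $t(k)$ undecided when $f(k)$ is very close to an integer. Narrowing this range amounts to locating the jumps $K(q)$ more precisely. Theorem \ref{thm:K} can be restated as $2^{q-1}/K(q)=q/\log q+O(1)$, which suggests the next question.

\begin{problem}
Does the bounded sequence $2^{q-1}/K(q)-q/\log q$ converge?
\end{problem}

Our asymptotic arguments say nothing about small $k$. Still, $\lceil f(3)\rceil=\lceil f(4)\rceil=4$, in agreement with the result of Ochem and Pierron \cite{OP}. For $k=5$ the formula suggests the value $5$, while it is only known that $4\le t(5)\le6$.

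\begin{problem}
Is it true that $|t(k)-\lceil f(k)\rceil|\le1$ for every $k\ge3$?
\end{problem}

By Theorem \ref{thm:main}, this can fail for at most finitely many $k$.

\end{document}
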